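\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cont}{cont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Licci sums of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of two geometrically linked Cohen-Macaulay ideals is a Gorenstein ideal. Ulrich proved in 1990 that the sum is in the linkage class of a complete intersection if the two ideals are. We prove the converse, in every height and in every Gorenstein local ring with infinite residue field. More precisely, the ideal generated by all members of a linkage class does not change, up to integral closure, when one passes to a sum of links. As applications, we decide which twisted anticanonical divisors of large degree are licci, and we show that graded Betti numbers do not detect the licci property of Gorenstein ideals of height four.
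\end{abstract}

\maketitle

\section{Introduction}

A basic task in linkage theory is to decide whether a given ideal is {\em licci}, that is, whether it lies in the linkage class of a complete intersection. Gorenstein ideals of height at most three in a regular local ring are always licci \cite{W}, but from height four on this is no longer so. A standard source of Gorenstein ideals goes back to Peskine and Szpiro \cite{PS}: if two Cohen-Macaulay ideals $I$ and $J$ of height $c$ are geometrically linked, then $I+J$ is Gorenstein of height $c+1$. Ulrich \cite[Theorem 2.1]{U} proved that $I+J$ is licci if $I$ is. Huneke, Polini and Ulrich \cite{HPU} recently used this to relate their conjectures on licci ideals to the Gorenstein case. In this note all links are by complete intersections unless we say otherwise.

Ulrich's theorem leads to the following question.

\begin{problem}\label{prob}
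{\em Let $I$ and $J$ be geometrically linked Cohen-Macaulay ideals. If $I+J$ is licci, must $I$ be licci?}
\end{problem}

There are several results in this direction. Ulrich \cite{U} showed that every licci Gorenstein ideal of height at least two is a generalized localization of {\em some} sum of geometrically linked licci ideals. Johnson \cite{J} computed the depths of the conormal module and of the first Koszul homology of $I+J$, but depth conditions of this kind do not characterize licci ideals (see \cite{U}, \cite{J}). In suitable graded cases the numerical criterion of Huneke and Ulrich \cite[Corollary 5.13]{HU87} shows that neither $I$ nor $I+J$ is licci. To our knowledge the general case has remained open. We settle it.

\begin{theorem}\label{thm-main}
Let $S$ be a Gorenstein local ring with infinite residue field, and let $I$ and $J$ be geometrically linked proper Cohen-Macaulay ideals of positive height. Then $I+J$ is licci if and only if $I$ is licci.
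\end{theorem}

We obtain this from a statement about arbitrary linkage classes. Write $\fb(I)$ for the sum of all ideals in the linkage class of $I$, where the unit ideal is counted as a link of a complete intersection. Thus $I$ is licci exactly when $\fb(I)=S$. Ideals that contain a whole linkage class were studied by Polini and Ulrich \cite{PU}, and for perfect ideals of height three the ideal defining the non-licci locus was described by Guerrieri, Ni and Weyman \cite{GNW}. In Theorem \ref{thm-base} we show that
\[
\fb(I) \subset \fb(I+J) \subset \overline{\fb(I)},
\]
where the bar denotes integral closure.

Sums of links are special cases of a more general construction. Let $\omega$ be the canonical module of $S/I$, and let $\varphi\colon \omega \to S/I$ be injective. The preimage $L_\varphi \subset S$ of $\varphi(\omega)$ is the unit ideal or a Gorenstein ideal of height $c+1$ \cite[Proposition 3.3.18]{BH}. In the projective setting these ideals define the twisted anticanonical divisors used in \cite{KMMNP}.

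\begin{theorem}\label{thm-double}
Let $(S,\fm)$ be a Gorenstein local ring with infinite residue field. Let $I$ be a proper Cohen-Macaulay ideal of positive height that is generically a complete intersection, and let $\varphi \in \fm \Hom(\omega,S/I)$ be injective. Then $L_\varphi$ is licci if and only if $I$ is licci.
\end{theorem}

In the graded case every $\varphi$ of sufficiently large degree lies in $\fm \Hom(\omega,S/I)$. The condition cannot be dropped (see Remark \ref{rem-points}).

Huneke, Polini and Ulrich have asked when the licci property can be read off from a Betti table. Boocher \cite{B} records this question and gives two non-Gorenstein monomial ideals of height three for which it cannot. We deduce that it cannot be read off for Gorenstein ideals either, already in height four (Corollary \ref{cor-betti}).

The proofs combine the generic links of Huneke and Ulrich \cite{HU87}, \cite{HU88} with a theorem of Huneke and Itoh on integral closures. If $I$ is not licci, we move it within its class until the linking sequence is part of a minimal reduction of an $\fm$-primary ideal containing $\fb(I)$. From that position no sequence of links can take the sum out of the integral closure of this ideal.

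\section{Generic links}

Throughout, $(S,\fm,k)$ is a Gorenstein local ring and $k$ is infinite. We count $S$ itself as a Cohen-Macaulay ideal of every height. Let $I$ be a Cohen-Macaulay ideal of height $c\ge 1$, and let $f=f_1,\dots,f_c$ be a regular sequence in $I\cap \fm$. By \cite{PS}, the {\em link} $J=(f):I$ is Cohen-Macaulay of height $c$, we have $I=(f):J$, and $J/(f)$ is the canonical module of $S/I$. The link is {\em geometric} if no prime of height $c$ contains $I+J$; in this case $I\cap J=(f)$. The ideals directly linked to $S$ are the complete intersections. Hence $I$ is licci if and only if its class contains $S$, if and only if $\fb(I)=S$.

We recall the construction of generic links. Put $R_0=S$ and $I_0=I$. Given $I_{n-1}\subset R_{n-1}$, choose a column vector $a$ of generators of $I_{n-1}$ and a matrix $Z_n$ of new variables with $c$ rows, and set
\[
R_n=R_{n-1}[Z_n],\qquad f^{(n)}=Z_n a,\qquad I_n=(f^{(n)}):I_{n-1}R_n .
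\]
A prime containing $f^{(n)}$ has height at least $c$. Indeed, either it contains $I_{n-1}$, or it avoids an entry of $a$, and after inverting that entry the elements $f^{(n)}$ can be taken as variables. Thus, by induction, every localization of $I_n$ at a prime is Cohen-Macaulay of height $c$, possibly the unit ideal.

For a finite set $W$ of variables we write $S(W)=S[W]_{\fm S[W]}$. This is a Gorenstein local ring of the same dimension as $S$, and it is faithfully flat over $S$. For each ideal $\fa\subset S$ one has
\[
\fa S(W)\cap S[W]=\fa S[W] \quad\text{and}\quad \overline{\fa S(W)}=\overline{\fa}\,S(W).
\]
We put $S_n=S(Z_1,\dots,Z_n)$ and denote its residue field by $k_n$. Finally, $\cont(I_n)\subset S$ is the ideal generated by the coefficients of the polynomials in $I_n$.

The first lemma is a form of the principle of Huneke and Ulrich that generic links govern all links. We include a proof of the version that we need.

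\begin{lemma}\label{lem-content}
Every ideal obtained from $I$ by $n$ links is contained in $\cont(I_n)$, and
\[
\fb(I)=\sum_{n\ge 0}\cont(I_n).
\]
\end{lemma}

\begin{proof}
Let $\zeta\colon R_n\to S$ be an $S$-algebra homomorphism such that $\zeta(f^{(n)})$ is a regular sequence in $\fm$. We claim that
\begin{equation}\label{eq-spec}
\zeta(I_n)=(\zeta(f^{(n)})):\zeta(I_{n-1}).
\end{equation}
Let $T$ be the localization of $R_n$ at $\zeta^{-1}(\fm)$. The kernel of $T\to S$ is generated by a regular sequence $z$. By assumption $z,f^{(n)}$ is regular, so $z$ is regular on the Gorenstein ring $C=T/(f^{(n)})$. The $C$-module $T/I_{n-1}T$ is zero or maximal Cohen-Macaulay. Hence the formation of $\Hom_C(T/I_{n-1}T,C)=I_nC$ commutes with reduction modulo $z$ \cite[Proposition 3.3.3]{BH}. This gives \eqref{eq-spec}.

Given a sequence of $n$ links starting at $I$, we can therefore choose values for $Z_1,\dots,Z_n$, one matrix after the other, so that $f^{(i)}$ is mapped to the $i$th linking sequence and $I_i$ is mapped onto the $i$th link. This proves the first assertion.

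It remains to show that $\cont(I_n)\subset \fb(I)$. We may assume that $\fb(I)\subset\fm$, and we use induction on $n$, the case $n=0$ being clear. For $1\le i\le n$, the sequence $f^{(i)}$ lies in $\fm R_n$ by induction, so it is a regular sequence in $S_n$. Extend it by elements of $\fm R_n$ to a system of parameters of $S_n$. There are a polynomial $G\in R_n\setminus \fm R_n$ and an integer $N$ such that each of these $n$ systems generates an ideal of $R_n$ containing $G\fm^N$.

If $\zeta(G)$ is a unit, it follows that each $\zeta(f^{(i)})$ is part of a system of parameters of $S$. By \eqref{eq-spec}, we then have $\zeta(P)\in\fb(I)$ for every $P\in I_n$. Since $k$ is infinite, the monomials occurring in $P$ are linearly independent as functions on the set of $k$-points where $G$ does not vanish. So we can choose such maps $\zeta$ for which the matrix of values of these monomials is invertible over $S$. Hence the coefficients of $P$ lie in $\fb(I)$.
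\end{proof}

In particular, we recover the known fact that the licci property is invariant under deformation and specialization (cf.\ \cite{HU87}, \cite{HU88}).

\begin{corollary}\label{cor-change}
Let $I$ be proper. Let $S'=S(W)$, or let $S'=S/(y)$, where $y\subset\fm$ is a regular sequence on both $S$ and $S/I$. Then $\fb(IS')=\fb(I)S'$. In particular, $I$ is licci if and only if $IS'$ is.
\end{corollary}

\begin{proof}
The ideals $I_n$ extend to generic links of $IS'$. In the first case this holds by flatness. In the second case it follows by induction on $n$ from the argument for \eqref{eq-spec}, applied with $y$ in place of $z$ at each prime containing $y$ and $f^{(n)}$. Now use Lemma \ref{lem-content}.
\end{proof}

Let $\fa$ be an $\fm$-primary ideal, and let $F=\bigoplus_{j\ge0}\fa^j/\fm\fa^j$ be its fiber ring. Then $\Proj F$ is a projective $k$-scheme of dimension $\dim S-1$. Each element of $\fa$ defines a linear form on it. For $K\subset\fa$ we denote by $V(K)$ the common zero set of the forms defined by $K$. A subset $K\subset \fa$ generates a reduction of $\fa$ if and only if $V(K)$ is empty \cite[Chapter 8]{SH}. Passing from $S$ to $S_n$ replaces $F$ by $F\otimes_k k_n$. To compare the zero sets for different $n$, we always take points with coordinates in a fixed algebraic closure of $\bigcup_n k_n$.

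The next result says that generic links eventually reach general position on $\Proj F$.

\begin{lemma}\label{lem-move}
Let $\fa$ be an $\fm$-primary ideal containing $\fb(I)$. Let $E\subset\Proj F$ be a closed subset defined over $k$ such that $\dim E\le c$ and $E\cap V(\fb(I))=\emptyset$. Then, for all large $n$, the set $E\cap V(f^{(n+1)})$ is finite and
\[
E\cap V(I_n)\cap V(I_{n+1})=\emptyset .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-content} we have $I_n\subset \fa R_n$. Put $V_n=E\cap V(I_n)$, a closed set defined over $k_n$. We begin with two observations.

First, the elements $f^{(n+1)}$ define $c$ generic members of a linear system on $E$ with base locus $V_n$. Since $\dim E\le c$, they have only finitely many common zeros in $E\setminus V_n$. In particular, $V_{n+1}\setminus V_n$ is finite.

Second, let $p\in V_n$ be algebraic over $k_m$, where $m\le n$. Consider an element of $I_nS_m[Z_{m+1},\dots,Z_n]$ as a polynomial with coefficients in $\fa S_m$. The variables are algebraically independent over the algebraic closure of $k_m$, so the linear form of each coefficient vanishes at $p$. The ideals $I_nS_m[Z_{m+1},\dots,Z_n]$ are generic links of $I_mS_m$. Moreover, $\fb(I_mS_m)=\fb(I)S_m$ by Corollary \ref{cor-change}. Hence Lemma \ref{lem-content}, applied over $S_m$, gives the following for each $p\in E$ that is algebraic over $k_m$:
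\begin{enumerate}
\item There is some $n\ge m$ with $p\notin V_n$.
\item If $m\ge1$ and $p\in V_{m+1}$, then $p\in V_{m-1}$.
\end{enumerate}
For (2) we have used that $I_{m-1}S_m$ is a direct link of $I_mS_m$.

\medskip

\noindent{\bf Claim.} Some $V_m$ is finite.

\medskip

By the first observation, each irreducible closed subset of $V_{n+1}$ of positive dimension lies in $V_n$. Suppose that no $V_n$ is finite. Then $\dim V_n$ is non-increasing, so it has a constant value $e\ge1$ for all $n\ge m$, say. For $n \ge m$, the sets of $e$-dimensional components of the $V_n$ form a decreasing sequence of nonempty finite sets. Thus some component of $V_m$ lies in all $V_n$ with $n\ge m$. It contains a point that is algebraic over $k_m$, which contradicts (1). This proves the claim.

\medskip

Fix such an $m$. For $n\ge m$, the sets $V_n$ and $E\cap V(f^{(n+1)})$ are finite by the first observation. In particular, the points of $V_n$ are algebraic over $k_n$. Now (2) yields
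\[
V_n\cap V_{n+1}\subset V_{n-1}\cap V_n \qquad (n>m).
\]
By (1), this decreasing sequence of finite subsets of $V_m$ has empty intersection. Hence its terms are eventually empty.
\end{proof}

We also need a way to confine a linkage class. It rests on the following theorem of Itoh \cite[Theorem 1]{I}, obtained independently by Huneke \cite{H} in the equicharacteristic case: if an ideal $Q$ of a Noetherian ring is generated by a regular sequence, then
\begin{equation}\label{eq-itoh}
Q\cap\overline{Q^2}=Q\,\overline{Q}.
\end{equation}

\begin{lemma}\label{lem-confine}
Let $L$ be a Cohen-Macaulay ideal of height $h$. Let $g=g_1,\dots,g_h$ be elements of $L$, and extend them to a system of parameters $g,y$ of $S$, assuming that this is possible. Put $\fa=\overline{(g,y)}$. If $L$ and $(g):L$ are contained in $\fa$, then $\fb(L)\subset\fa$.
\end{lemma}

\begin{proof}
Call a sequence $g'$ of $h$ elements of $L$ {\em good} if $(g',y)$ is a reduction of $\fa$. Then $g',y$ is a system of parameters, hence a regular sequence. Goodness means that $V(g',y)$ is empty, so it is a Zariski open condition on the image of $g'$ in $(L/\fm L)^h$.

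\medskip

\noindent{\bf Claim.} If $g'$ is good, then $(g'):L\subset\fa$.

\medskip

Assume first that the two sequences differ in only one element, say $g=q,x$ and $g'=q,x'$. Let $a'\in(g'):L$. As $x\in L$, there is an $a\in S$ with
\[
a'x\equiv ax' \pmod{(q)}.
\]
For $l\in L$, write $a'l\equiv bx'$ modulo $(q)$. Then $alx'\equiv bxx'$, and so $al\equiv bx$. This shows that $a\in(g):L\subset\fa$. Set $Q=(q,x,y)$. By \eqref{eq-itoh},
\[
ax'\in Q\cap\fa^2\subset Q\cap\overline{Q^2}=Q\fa .
\]
The module $Q/Q\fa$ is free over $S/\fa$ with basis $q,x,y$, and the coefficient of $x$ in the class of $ax'$ is $a'$. Hence $a'\in\fa$.

In general, choose $g''$ such that, for each $j$, both sequences
\[
g''_1,\dots,g''_j,g_{j+1},\dots,g_h \quad\text{and}\quad g''_1,\dots,g''_j,g'_{j+1},\dots,g'_h
\]
are good. This is possible because $k$ is infinite and each condition is open and nonempty. Passing from $g$ to $g''$ and then to $g'$, one element at a time, proves the claim.

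\medskip

Now form the generic links $L_n$ of $L$. The hypotheses persist over the first extension $S_1$. There the generic sequence $f^{(1)}$ is good, because goodness is a nonempty open condition defined over $k$. By the claim, $L_1S_1\subset\fa S_1$. Moreover, $L_1S_1$ contains $f^{(1)}$, and $(f^{(1)}):L_1S_1=LS_1\subset\fa S_1$. So the hypotheses hold for $L_1S_1$, with $f^{(1)}$ in place of $g$. By induction, $L_nS_n\subset\fa S_n$, and thus $\cont(L_n)\subset\fa$ for all $n$. We conclude by Lemma \ref{lem-content}.
\end{proof}

\section{Sums of links}

Let $I$ be a proper Cohen-Macaulay ideal of height $c<\dim S$, and let $\omega$ be the canonical module of $S/I$. For a link $J=(f):I$, choose an isomorphism $\iota\colon\omega\to J/(f)$, and let $\varphi_f\colon\omega\to S/I$ be the induced map. If the link is geometric, then $\varphi_f$ is injective and $L_{\varphi_f}=I+J$.

We first check that the linkage class of this sum does not depend on the choice of $f$. This is the kind of invariance that underlies Ulrich's theorem.

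\begin{lemma}\label{lem-class}
\mbox{}
\begin{itemize}
\item[(a)] If $\psi\colon\omega\to S/I$ and $\psi+\varphi_f$ are injective, then $L_\psi$ and $L_{\psi+\varphi_f}$ are in the same linkage class.
\item[(b)] If $J$ and $J'$ are geometric links of $I$, then $I+J$ and $I+J'$ are in the same linkage class.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M$ and $M'$ be the images of the two ideals in the Gorenstein ring $A=S/(f)$. The residue class in $S/I$ of an element $l\in M$ is $\psi(w)$ for a unique $w\in\omega$. The rule $\theta(l)=l+\iota(w)$ defines an isomorphism $\theta\colon M\to M'$ of $A$-modules.

Choose a nonzerodivisor $x\in\fm M$. Then $x'=\theta(x)$ is a nonzerodivisor in $\fm M'$. Since $x\theta(l)=x'l$ for all $l\in M$, we have $xM'=x'M$. Therefore
\[
xA:M=xx'A:x'M=xx'A:xM'=x'A:M' .
\]
Taking preimages in $S$, we see that the two ideals have a common link.

(b) Let $f$ and $f'$ be the two linking sequences. The maps $\varphi_f$ and $\varphi_{f'}$ are isomorphisms at every minimal prime of $I$. As $k$ is infinite, the same is true for $\varphi_f+u\varphi_{f'}$ with a suitable unit $u\in S$, and so this map is injective. The factor $u$ only changes the choice of $\iota$. Now apply (a) twice.
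\end{proof}

We are ready for our main result.

\begin{theorem}\label{thm-base}
Let $I$ and $J$ be geometrically linked proper Cohen-Macaulay ideals of height $c\ge1$. Then
\[
\fb(I)\subset\fb(I+J)\subset\overline{\fb(I)}.
\]
\end{theorem}

\begin{proof}
Put $L=I+J$ and $\fb=\fb(I)$. Notice that $L\subset\fb$. Set $I_{-1}=J$ and
\[
L^{(n)}=I_nS_{n+1}+I_{n+1}S_{n+1}.
\]

Suppose that $I_0S_0,\dots,I_nS_n$ are proper. We show by induction that the link between $I_nS_{n+1}$ and $I_{n+1}S_{n+1}$ is geometric and that $L^{(n)}$ is in the linkage class of $LS_{n+1}$. Each minimal prime of $I_nS_{n+1}$ is extended from a minimal prime $\fp$ of $I_nS_n$. The link $I_{n-1}S_n$ of $I_nS_n$ is geometric, so it is not contained in $\fp$. By Lemma \ref{lem-content}, applied over $S_n$, some polynomial in $I_{n+1}S_n[Z_{n+1}]$ has a coefficient outside $\fp$. Hence $I_{n+1}\not\subset\fp S_{n+1}$, and the new link is geometric. The assertion on $L^{(n)}$ now follows from Lemma \ref{lem-class}(b). Together with Corollary \ref{cor-change}, it gives
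\begin{equation}\label{eq-same}
\fb(L^{(n)})=\fb(L)S_{n+1}.
\end{equation}

If $I$ is licci, then by Lemma \ref{lem-content} there is a first $n$ with $I_{n+1}S_{n+1}=S_{n+1}$. Then \eqref{eq-same} shows that $\fb(L)=S$, which is Ulrich's theorem.

From now on we assume that $\fb\subset\fm$. Then \eqref{eq-same} holds for all $n$. It implies that $\cont(I_n)\subset\fb(L)$, and so $\fb\subset\fb(L)$.

To prove the second inclusion, fix an integer $N\ge 1$ and put $r=\dim S-c-1$. Choose $z_1,\dots,z_r\in\fm^N$ that form a system of parameters of $S/L$. Then
\[
\fa=\fb+(z_1,\dots,z_r)
\]
is $\fm$-primary. Let $F$ be its fiber ring. The scheme $\Proj F$ has dimension $c+r$. The quotient of $F$ by the linear forms coming from $\fb$ is generated by $r$ elements. So $V(\fb)$ has dimension at most $r-1$, and it is empty if $r=0$. Hence, for general elements $y=y_1,\dots,y_r$ of $\fa$, the set $E=V(y)$ has dimension $c$ and does not meet $V(\fb)$.

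Choose $n$ as in Lemma \ref{lem-move}, and abbreviate
\[
S'=S_{n+1},\quad I'=I_nS',\quad J'=I_{n+1}S',\quad f=f^{(n+1)},\quad L'=I'+J'=L^{(n)} .
\]
The set $V(f,y)$ is finite and disjoint from $V(L')$. Since the residue field is infinite, there is an element $g\in L'$ whose linear form vanishes at no point of $V(f,y)$. Thus $(f,g,y)$ is a reduction of $\fa S'$. In particular, $f,g,y$ is a system of parameters, and $L'\subset\overline{(f,g,y)}=\overline{\fa}S'$.

\medskip

\noindent{\bf Claim.} $(f,g):L'\subset L'$.

\medskip

We compute in $A=S'/(f)$, where $I'A\cap J'A=0$. The element $g$ is a nonzerodivisor on $A$, hence also on the maximal Cohen-Macaulay modules $A/I'A$ and $A/J'A$. Write $g=a+b$ with $a\in I'A$ and $b\in J'A$. If $xL'A\subset gA$, then $xa=ug$ for some $u\in A$. Hence
\[
(x-u)a=ub\in I'A\cap J'A=0 .
\]
It follows that $ug=ua\in I'A$ and $(x-u)g=(x-u)b\in J'A$. Therefore $u\in I'A$ and $x-u\in J'A$, so $x\in L'A$, as claimed.

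\medskip

Now Lemma \ref{lem-confine} applies to $L'$ and the sequence $f,g$. It gives $\fb(L')\subset\overline{\fa}S'$. By \eqref{eq-same} and faithful flatness,
\[
\fb(L)\subset\overline{\fa}\subset\overline{\fb+\fm^N}.
\]
The intersection of the ideals on the right, over all $N$, is $\overline{\fb}$ \cite[Section 6.8]{SH}. This completes the proof.
\end{proof}

Theorem \ref{thm-main} follows, since the integral closure of a proper ideal is proper. We now turn to more general embeddings of the canonical module.

\begin{proof}[Proof of Theorem \ref{thm-double}]
If $I$ is a complete intersection, then so is $L_\varphi$. Assume that it is not. Then $\dim S/I>0$ because $I$ is generically a complete intersection. Choose a regular sequence $f\subset I$ that generates $I$ at each of its minimal primes. Then $J=(f):I$ is a proper ideal that is geometrically linked to $I$.

Let $x\in\fm$ be a nonzerodivisor on $S/I$. Since $x-1$ is a unit, Lemma \ref{lem-class}(a) shows that $L_{x\varphi_f}$ is in the linkage class of $I+J$. By Theorem \ref{thm-main}, it suffices to show that $L_\varphi$ is licci if and only if $L_{x\varphi_f}$ is.

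Write $\varphi=\sum_{i=1}^s x_i\varphi_i$ with $x_i\in\fm$ and $\varphi_i\in\Hom(\omega,S/I)$. Let $T$ be the localization of $S[t_0,\dots,t_s]$ at $(\fm,t_0,\dots,t_s)$, and consider
\[
\Phi=t_0\varphi_f+\sum_{i=1}^s t_i\varphi_i\colon\ \omega\otimes_S T\longrightarrow T/IT .
\]
This map is injective because it is an isomorphism at each minimal prime of $IT$. Thus $L_\Phi\subset T$ is a proper Gorenstein ideal of the same height as $L_\varphi$. Modulo $t_0,t_1-x_1,\dots,t_s-x_s$ it becomes $L_\varphi$, and modulo $t_0-x,t_1,\dots,t_s$ it becomes $L_{x\varphi_f}$. By a dimension count, both sequences are regular on $T$ and on $T/L_\Phi$. Hence Corollary \ref{cor-change} gives the assertion.
\end{proof}

Let us call a homogeneous ideal, or the projective scheme that it defines, licci if its localization at the homogeneous maximal ideal is licci. In the graded case $\Hom(\omega,S/I)$ is a finitely generated graded module, so we get:

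\begin{corollary}\label{cor-anti}
Let $X\subsetneq\PP^n$ be an arithmetically Cohen-Macaulay subscheme over an infinite field that is generically a complete intersection. There is an integer $e_0$ with the following property. If $\varphi$ is a homogeneous embedding of degree at least $e_0$ of the canonical module into the coordinate ring of $X$, then the Gorenstein ideal $L_\varphi$ is licci if and only if $X$ is licci.
\end{corollary}

\begin{remark}\label{rem-points}
Five general points in $\PP^3$ form an arithmetically Gorenstein scheme. Let $I$ be the ideal of four of them, and let $J$ be the ideal of the fifth. Then $I$ is not licci by \cite[Corollary 5.13]{HU87}. On the other hand, $I+J$ is a complete intersection of three linear forms and a quadric, and $(I+J)/I\cong J/(I\cap J)$ is the canonical module of the coordinate ring of the four points. Thus Theorem \ref{thm-main} does not extend to Gorenstein links. For the same reason, the conditions on $\varphi$ in Theorem \ref{thm-double} and Corollary \ref{cor-anti} are needed.
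\end{remark}

Finally, we apply our results to Betti tables.

\begin{corollary}\label{cor-betti}
Over every infinite field $k$ there are two homogeneous artinian Gorenstein ideals in $k[x,y,z,t]$ that have the same graded Betti numbers and of which exactly one is licci.
\end{corollary}

\begin{proof}
Boocher \cite{B} observed that the ideals
\[
(x^3,y^3,z^3,yz^2,x^2yz,x^2y^2)\quad\text{and}\quad (x^3,y^3,z^3,yz^2,x^2z^2,x^2y^2)
\]
of $k[x,y,z]$ have the same graded Betti numbers and that, by the criterion of \cite{HU07}, only the first is licci. Being artinian monomial ideals, they lift to ideals $I$ and $I'$ of reduced sets of points in $\PP^3$ (see \cite{MN}). This means that $t$ is a nonzerodivisor modulo $I$ and modulo $I'$, and that setting $t=0$ gives back the two monomial ideals. Hence $I$ and $I'$ have the same graded Betti numbers, and by Corollary \ref{cor-change} only $I$ is licci.

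A homogeneous geometric link embeds each canonical module into the corresponding coordinate ring. Multiplying by powers of $t$, we obtain embeddings $\varphi$ and $\varphi'$ of the same arbitrarily large degree. The mapping cones resolve the quotients by $L_\varphi$ and $L_{\varphi'}$. If the degree is large, then the comparison maps contain no units, so these resolutions are minimal. Thus $L_\varphi$ and $L_{\varphi'}$ have the same graded Betti numbers. By Corollary \ref{cor-anti}, the first is licci and the second is not.
\end{proof}

\end{document}
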